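\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Minimax Detection Rate\\ in Sparse Additive Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotekal and Gao determined the nonasymptotic minimax separation rate for detecting a sparse additive signal with components in an arbitrary reproducing kernel Hilbert space. We give a short, elementary proof of their theorem for all values of the parameters. A single explicit test, based on a product of mixture likelihood ratios, takes the place of their three tests, and one calculation covers every regime. Both of its errors are bounded by Markov's inequality, and the only distributional fact required is the moment generating function of a squared Gaussian. A single prior gives the lower bound. Averaging the statistic also recovers their upper bound for unknown sparsity.
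\end{abstract}

\section{Introduction}

A sparse additive model lets a regression function depend nonlinearly on a few of many covariates, with the effects of those covariates adding up. Optimal estimation in this model is well understood \cite{RWY}. The present paper concerns the question of whether any signal is present at all.

The observation is the white noise process
\begin{equation}\label{model}
 dY_x=f(x)\,dx+n^{-1/2}\,dB_x,\qquad x\in[0,1]^p,
\end{equation}
and the hypotheses are
\begin{equation}\label{problem}
 H_0:\ f=0,\qquad\qquad H_1:\ f\in\mathcal F_s\ \text{ and }\ \|f\|_2\ge\varepsilon .
\end{equation}
Here $\mathcal F_s$ consists of the sums $\sum_{j\in S}f_j(x_j)$ with $|S|\le s$, where each $f_j$ is centered and lies in the unit ball of a reproducing kernel Hilbert space (RKHS). One asks for the smallest order of $\varepsilon$ at which the hypotheses can be told apart.

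For Sobolev components, asymptotic answers were obtained by Ingster and Lepski \cite{IL} and by Gayraud and Ingster \cite{GI}. Kotekal and Gao \cite{KG} settled the problem for every RKHS and all $p,s,n$, in the nonasymptotic framework of Baraud \cite{Baraud}. Their upper bound treats three regimes, called dense, bulk and tail. In the last two they hard-threshold $\chi^2$ statistics and recenter them by a conditional mean, extending a method of Collier, Comminges and Tsybakov \cite{CCT}. The resulting variables must be controlled uniformly in the degrees of freedom. This takes two appendices, which use lower bounds on $\chi^2$ tails and Temme's uniform expansion of the incomplete gamma function.

The closest later work is that of Zheng and Wang \cite{ZW} on Gaussian arrays with many planted blocks. Their Corollary~1, applied to $s$ blocks of shape $d\times1$ in a $d\times p$ array, gives the rate for the finite-dimensional problem underlying \eqref{problem}. After truncation it therefore offers a second route to the theorem of \cite{KG}. The argument in their main text is far more general than ours. It defines a test through a prior of maximal Hellinger affinity, compares affinity with a second moment by a Gaussian reverse H\"older inequality, and bounds that second moment over all priors by means of moment tensors.

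Our contribution is a proof that needs no thresholding, conditional moments, tail estimates, optimization over priors or functional inequalities. We write down a product $\Lambda$ with null mean one and show that $\Lambda^{-1}$ has small mean under every alternative. Each inactive covariate is handled by the identity $(1+x)^{-1}=1-x+x^2/(1+x)$, and each active covariate by the inequality of arithmetic and geometric means. The whole proof of the rate is in Sections~\ref{sec:prelim}, \ref{sec:pfupper} and~\ref{sec:pflower}, and it uses no result of \cite{KG} or \cite{ZW}.

Several ingredients are borrowed. Products of mixture likelihood ratios were used for sparse detection by Ingster \cite{Ingster} and by Xie and Siegmund \cite{XS}. The nearest relative of our statistic is the detectability score of Chan \cite{Chan}, which also mixes the null with a Gaussian of larger variance. Chernoff bounds for such products, with data drawn from the mixture itself, appear in \cite{LMV}. Bounding the Type~II error by a negative moment of a likelihood ratio is a classical device, used for instance in \cite{GJN,ZW}. Multiplying and averaging statistics of null mean one is the calculus of e-values \cite{VW}. The truncation step and the second moment lower bound follow \cite{Baraud,IS,KG}. What we believe to be new is the tuning of the product and its analysis in Lemma~\ref{lem:key}, which holds uniformly over the alternative and in all regimes at once.

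\subsection{Notation}
We write $[p]=\{1,\dots,p\}$ and use $\vee$ and $\wedge$ for maximum and minimum. The relation $a\asymp b$ means that $a/b$ lies between two positive universal constants. The Frobenius inner product and norm are $\langle\cdot,\cdot\rangle_F$ and $\|\cdot\|_F$. A supremum of probabilities over the empty set is zero.

\subsection{Setup}

\subsubsection{Parameter space}
The setting is that of \cite{KG}. The centered functions in the RKHS have Mercer eigenvalues $1=\mu_1\ge\mu_2\ge\dots\ge0$ and centered eigenfunctions $\psi_k$, orthonormal in $L^2([0,1])$. If the kernel has finite rank, we extend these to an infinite orthonormal sequence of centered functions. With $f_j=\sum_k\theta_{k,j}\psi_k$, the class $\mathcal F_s$ corresponds to the matrices $\Theta=(\theta_{k,j})\in\mathbb R^{\mathbb N\times p}$ that have at most $s$ nonzero columns and satisfy
\[
 \sum_{k\ge1}\frac{\theta_{k,j}^2}{\mu_k}\le1\qquad\text{for all }j\in[p].
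\]
Here $\theta_{k,j}=0$ whenever $\mu_k=0$. We identify $f$ with $\Theta$, so that $\|f\|_2=\|\Theta\|_F$. The variables
\[
 X_{k,j}=\int\psi_k(x_j)\,dY_x\sim N(\theta_{k,j},1/n)
\]
are independent. When $\Theta$ has finitely many nonzero entries, the likelihood ratio in \eqref{model} is
\begin{equation}\label{lr}
 \ell_\Theta=\frac{dP_\Theta}{dP_0}=\exp\Big(n\langle\Theta,X\rangle_F-\frac n2\|\Theta\|_F^2\Big).
\end{equation}

\subsubsection{Problem}
The risk of a test $\varphi$ at separation $\varepsilon$, and the minimax risk, are
\[
 R_s(\varphi,\varepsilon)=P_0\{\varphi=1\}+\sup_{f\in\mathcal F_s,\ \|f\|_2\ge\varepsilon}P_f\{\varphi=0\},
 \qquad R_s^*(\varepsilon)=\inf_\varphi R_s(\varphi,\varepsilon).
\]
Both are nonincreasing in $\varepsilon$.

\begin{definition}\label{def:rate}
A quantity $\varepsilon^*$ is the minimax separation rate if for each $\eta\in(0,1)$ there are constants $C_\eta,c_\eta>0$, depending on $\eta$ alone, such that $R_s^*(C\varepsilon^*)\le\eta$ for $C>C_\eta$ and $R_s^*(c\varepsilon^*)\ge1-\eta$ for $0<c<c_\eta$.
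\end{definition}

\section{Minimax rates}

Put
\[
 L=\log\Big(1+\frac p{s^2}\Big),\qquad
 \Gamma=\max_{k\ge1}\Big\{\mu_k\wedge\frac{\sqrt{kL}}n\Big\}.
\]
The result to be proved is the main theorem of \cite{KG}.

\begin{theorem}[Kotekal and Gao]\label{thm:main}
For all $1\le s\le p$, all $n$ and all eigenvalues as above, the minimax separation rate for \eqref{problem} is given by
\begin{equation}\label{rate}
 (\varepsilon^*)^2=s\wedge
 \begin{cases}
 \dfrac{s\log(p/s^2)}n+s\Gamma&\text{if }s<\sqrt p,\\[6pt]
 s\Gamma&\text{if }s\ge\sqrt p.
 \end{cases}
\end{equation}
\end{theorem}

Our proof gives $c_\eta=\eta/3$ and $C_\eta^2=37+48\log(2/\eta)$. We first motivate the test, then rewrite the rate without cases, and then state the two bounds.

\subsection{A natural ansatz}
Suppose each column were active independently with probability $\lambda$, and that in an active column the first $d$ observations were centered Gaussians of inflated variance. The likelihood ratio would be $\prod_j(1-\lambda+\lambda W_j)$, where $\log W_j$ is an affine function of the energy $\sum_{k\le d}X_{k,j}^2$.

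A real alternative is a fixed matrix whose energy may be spread very unevenly. To reduce matters to the total energy, we want a lower bound on $\log(1-\lambda+\lambda W)$ that is affine in $\log W$. There is one for each $q\in[\lambda,1]$:
\[
 1-\lambda+\lambda W\ \ge\ 1-q+q\,\frac{\lambda W}q\ \ge\ \Big(\frac{\lambda W}q\Big)^q .
\]
The choice $q=\lambda$ suits a signal present in every column, and $q=1$ suits a signal present in only one. We will see that $\lambda=s/(2p)$ and $q=\frac12(s/p+1/s)$ work for every $s$.

\subsection{Preliminaries}\label{sec:prelim}
Define
\begin{equation}\label{gamma}
 h_L(k)=L\vee\sqrt{kL},\qquad
 \gamma=\max_{k\ge1}\Big\{\mu_k\wedge\frac{h_L(k)}n\Big\}.
\end{equation}
The maxima defining $\gamma$ and $\Gamma$ are attained, because for large $k$ their terms equal $\mu_k$, which is nonincreasing.

\begin{lemma}\label{lem:equiv}
The quantity \eqref{rate} satisfies $s\gamma\le(\varepsilon^*)^2\le2s\gamma$.
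\end{lemma}

\begin{proof}
Since $\mu_1=1$, we have $\gamma=(1\wedge L/n)\vee\Gamma$ and $\Gamma\le1$. If $s\ge\sqrt p$, then $L<1$, so $h_L(k)=\sqrt{kL}$ and $\gamma=\Gamma$. If $s<\sqrt p$, then $\log(p/s^2)\le L\le\log(p/s^2)+\log2$ and $\Gamma\ge1\wedge\sqrt L/n\ge1\wedge(\log2)/n$. Hence $\gamma\le1\wedge\{\log(p/s^2)/n+\Gamma\}\le2\gamma$.
\end{proof}

The upper bound discards all rows beyond $d^*=\#\{k:\mu_k>\gamma\}$. By \eqref{gamma}, $\mu_k>\gamma$ forces $h_L(k)\le n\gamma$. So $d^*$ is finite, and
\begin{equation}\label{dstar}
 \mu_{d^*+1}\le\gamma,\qquad h_L(d^*)\le n\gamma\quad\text{if }d^*\ge1 .
\end{equation}
For any $d\ge0$ and $f\in\mathcal F_s$, each nonzero column has $\sum_{k>d}\theta_{k,j}^2\le\mu_{d+1}$. Therefore
\begin{equation}\label{trunc}
 \sum_{j\le p}\sum_{k\le d}\theta_{k,j}^2\ \ge\ \|f\|_2^2-s\mu_{d+1}.
\end{equation}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
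If $0<c\le1/2$, then $R_s^*(c\sqrt{s\gamma})\ge1-c$.
\end{proposition}

No relation between $L$ and $n$ is assumed. The regime $L\ge n$, in which $\gamma=1$ and which \cite{KG} treats separately, is included.

\subsection{Upper bound}
For $d\in\mathbb N$, $L>0$ and $0<\lambda\le1/2$, set
\begin{equation}\label{stat}
 u=\frac{L}{4h_L(d)},\qquad
 W_j=(1-u)^{d/2}\exp\Big(\frac{un}2\sum_{k\le d}X_{k,j}^2\Big),\qquad
 \Lambda(d,L,\lambda)=\prod_{j=1}^p(1-\lambda+\lambda W_j).
\end{equation}
The following lemma carries the whole argument. In it, $L$ is an arbitrary positive number.

\begin{lemma}\label{lem:key}
Let $\Lambda=\Lambda(d,L,\lambda)$ and $q=1\wedge\lambda e^L$. Then $E_0\Lambda=1$. If $\Theta$ has at most $s$ nonzero columns and $n\sum_{j\le p}\sum_{k\le d}\theta_{k,j}^2\ge Ks\,h_L(d)$, then
\[
 \log E_\Theta\Lambda^{-1}\ \le\ 2p\lambda^2(e^L-1)-\Big(\frac K{12}-2\Big)qsL .
\]
\end{lemma}

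Now return to $L=\log(1+p/s^2)$. For $\eta\in(0,1)$, let
\[
 \varphi=\mathbf 1\big\{\Lambda\big(d^*,L,s/(2p)\big)\ge2/\eta\big\},
\]
with $\varphi=0$ if $d^*=0$.

\begin{proposition}\label{prop:upper}
If $C^2\ge37+48\log(2/\eta)$, then $R_s(\varphi,C\sqrt{s\gamma})\le\eta$.
\end{proposition}

Theorem~\ref{thm:main} follows. By Lemma~\ref{lem:equiv}, $R_s^*(C\varepsilon^*)\le R_s^*(C\sqrt{s\gamma})\le\eta$ for $C>C_\eta$, and $R_s^*(c\varepsilon^*)\ge R_s^*(\sqrt2\,c\sqrt{s\gamma})\ge1-\eta$ for $c<\eta/3$.

\subsection{Special cases}
If $\mu_1=\dots=\mu_m=1$ and the other eigenvalues vanish, then $\gamma=1\wedge(L\vee\sqrt{mL})/n$. For $m=1$ and $n$ large, $s\gamma$ is the sparse normal means rate of \cite{Baraud,CCT}. For Sobolev decay $\mu_k=k^{-2\alpha}$, up to constants depending on $\alpha$,
\[
 \gamma\asymp1\wedge\Big\{\frac Ln+\Big(\frac{\sqrt L}n\Big)^{4\alpha/(4\alpha+1)}\Big\},
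\]
in agreement with \cite{IL,KG}.

\section{Adaptation}
This section is not needed for Theorem~\ref{thm:main}. It shows that Lemma~\ref{lem:key} also replaces the thresholding analysis in the other place where \cite{KG} uses it, their upper bound for unknown $s$.

We recall their definitions. For $a\ge1$, let $L(s,a)=\log(1+pa/s^2)$, and let $\nu(s,a)$ be the least $\nu\in\mathbb N$ with $\mu_\nu\le\sqrt{\nu L(s,a)}/n$. Rounding each of $\nu(1,a),\dots,\nu(p,a)$ up to a power of two gives a set $\mathcal V_a$. Put
\[
 \mathcal A=\sup\{a\ge1:\log(e|\mathcal V_a|)\ge a\},\qquad
 \tau(s,a)^2=\frac sn\,h_{L(s,a)}\big(\nu(s,a)\big).
\]
Since $1\le|\mathcal V_a|\le p$, we have $1\le\mathcal A\le\log(ep)$. The rate in Theorem~3 of \cite{KG} is $\tau(s,\mathcal A)$.

\begin{theorem}[Kotekal and Gao]\label{thm:adapt}
For each $\eta\in(0,1)$ there is a test $\bar\varphi$, not depending on $s$, such that $R_s(\bar\varphi,C\tau(s,\mathcal A))\le\eta$ for all $s\in[p]$ whenever $C^2\ge1200+600\log(2/\eta)$.
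\end{theorem}

The test compares a weighted average of statistics of the form \eqref{stat} with the same threshold $2/\eta$.

\section{Discussion}

\subsection{The three regimes}
The regimes of \cite{KG} are still visible in the tuning, although the proof never separates them. The bulk and tail regimes are the two branches of $u=\frac14(1\wedge\sqrt{L/d})$. The dense and sparse regimes correspond to the two terms of $q=\frac12(s/p+1/s)$. Both bounds rest on the relation $e^L-1=p/s^2$. In the upper bound it makes the total effect of the inactive columns a constant. In the lower bound it does the same for the $\chi^2$ divergence.

\subsection{Constants and scope}
The proofs in \cite{KG} bound the Type~II error by Chebyshev's inequality, which makes $C_\eta$ polynomial in $1/\eta$. Here $C_\eta$ has order $\sqrt{\log(2/\eta)}$, as in \cite{ZW}. We have not tried to optimize numerical constants. We do not revisit the adaptive lower bounds of \cite{KG} or their results on unknown smoothness.

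\section{Proofs}

\subsection{Minimax upper bound}\label{sec:pfupper}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $m_j=n\sum_{k\le d}\theta_{k,j}^2$. Completing the square gives, for $t<1$,
\[
 E_\Theta\exp\Big(\frac{tn}2\sum_{k\le d}X_{k,j}^2\Big)=(1-t)^{-d/2}\exp\Big(\frac{t\,m_j}{2(1-t)}\Big).
\]
We apply this with $t=u,\,2u,\,-u$. Since $u\le1/4$ and $du^2\le L$, we obtain $E_0W_j=1$ and
\begin{align}
 E_0W_j^2&=\Big(1+\frac{u^2}{1-2u}\Big)^{d/2}\le e^L,\label{second}\\
 E_\Theta W_j^{-1}&=\Big(1+\frac{u^2}{1-u^2}\Big)^{d/2}\exp\Big(-\frac{u\,m_j}{2(1+u)}\Big)\le e^{L-um_j/3}.\label{inverse}
\end{align}
The $W_j$ are independent, so $E_0\Lambda=1$ and $E_\Theta\Lambda^{-1}=\prod_jE_\Theta(1-\lambda+\lambda W_j)^{-1}$.

If column $j$ is zero, then $x=\lambda(W_j-1)$ has mean zero and $x\ge-1/2$. By \eqref{second},
\[
 E_\Theta\frac1{1+x}=1+E_\Theta\frac{x^2}{1+x}\le1+2\lambda^2(e^L-1)\le\exp\big(2\lambda^2(e^L-1)\big).
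\]

If column $j$ is nonzero, we use $qe^{-L}\le\lambda\le q\le1$ and the weighted inequality of arithmetic and geometric means:
\[
 1-\lambda+\lambda W_j\ \ge\ 1-q+qe^{-L}W_j\ \ge\ (e^{-L}W_j)^q .
\]
By Jensen's inequality and \eqref{inverse},
\[
 E_\Theta(1-\lambda+\lambda W_j)^{-1}\le\big(e^LE_\Theta W_j^{-1}\big)^q\le\exp\big(q(2L-um_j/3)\big).
\]

There are at most $p$ factors of the first kind and at most $s$ of the second. Multiplying them and using $u\sum_jm_j\ge uKs\,h_L(d)=KsL/4$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $f\in\mathcal F_s$ satisfy $\|f\|_2^2\ge C^2s\gamma$. By \eqref{trunc} and \eqref{dstar},
\[
 n\sum_{j\le p}\sum_{k\le d^*}\theta_{k,j}^2\ge(C^2-1)\,sn\gamma .
\]
If $d^*=0$ this is impossible, so the alternative is empty and the risk is zero. Otherwise $n\gamma\ge h_L(d^*)$, and Lemma~\ref{lem:key} applies with $K=C^2-1\ge24$. For $\lambda=s/(2p)$ and $e^L=1+p/s^2$ we have
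\[
 2p\lambda^2(e^L-1)=\frac12,\qquad
 q=\frac12\Big(\frac sp+\frac1s\Big),\qquad
 qsL=\frac12\Big(1+\frac{s^2}p\Big)\log\Big(1+\frac p{s^2}\Big)\ge\frac12,
\]
where the last step is $\log(1+x)\ge x/(1+x)$. Hence $E_f\Lambda^{-1}\le e^{(37-C^2)/24}\le\eta^2/4$. Markov's inequality now gives
\[
 P_0\{\Lambda\ge2/\eta\}\le\frac\eta2,\qquad
 P_f\{\Lambda<2/\eta\}\le\frac2\eta\,E_f\Lambda^{-1}\le\frac\eta2.\qedhere
\]
\end{proof}

\subsection{Minimax lower bound}\label{sec:pflower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $d$ attain the maximum in \eqref{gamma}, so that $\gamma\le\mu_d$ and $n\gamma\le h_L(d)$. Put $\rho^2=c^2\gamma/d$. Fix $s$ disjoint groups of columns, each of size $b=\lfloor p/s\rfloor\ge p/(2s)$. Independently in each group, choose one column uniformly and fill its first $d$ entries with independent uniform signs times $\rho$. All other entries are zero. The resulting $\Theta$ has $\|\Theta\|_F^2=c^2s\gamma$, and each chosen column satisfies $\sum_k\theta_{k,j}^2/\mu_k\le c^2\gamma/\mu_d\le1$. So this prior is supported on the alternative.

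Let $\bar\ell$ be the prior mean of $\ell_\Theta$. By \eqref{lr}, $E_0\ell_\Theta\ell_{\Theta'}=e^{n\langle\Theta,\Theta'\rangle_F}$. In each group, two independent draws from the prior choose the same column with probability $1/b$. Therefore
\[
 E_0\bar\ell^{\,2}=\Big(1+\frac{\cosh(n\rho^2)^d-1}b\Big)^s .
\]
Put $x=nd\rho^2$, so that $x\le c^2(L\vee\sqrt{dL})$. Since $\log\cosh y\le y\wedge y^2$ for $y\ge0$,
\[
 d\log\cosh(n\rho^2)\le x\wedge\frac{x^2}d\le c^2L .
\]
By convexity, $e^{c^2L}-1\le c^2(e^L-1)=c^2p/s^2$. Thus $E_0\bar\ell^{\,2}\le(1+2c^2/s)^s\le e^{2c^2}\le1+4c^2$. Every test $\varphi$ then satisfies
\[
 R_s(\varphi,c\sqrt{s\gamma})\ge E_0\big[\varphi+(1-\varphi)\bar\ell\,\big]
 \ge1-\tfrac12E_0|\bar\ell-1|\ge1-\tfrac12\sqrt{E_0\bar\ell^{\,2}-1}\ge1-c.\qedhere
\]
\end{proof}

\subsection{Adaptive upper bound}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Take $a=2\mathcal A$ and write $L_s=L(s,a)$. The definition of $\mathcal A$ gives $|\mathcal V_a|\le e^a$ and $a\le2\log(ep)\le4\log(1+p)$. Also $\tau(s,a)^2\le2\tau(s,\mathcal A)^2$, because $L_s\le2L(s,\mathcal A)$ and $\nu(s,a)\le\nu(s,\mathcal A)$.

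For each value $i$ taken by $\lfloor L_s\rfloor$, let $r_i$ be the largest $s\in[p]$ giving that value. Define
\[
 \bar\Lambda=e^{-a}\sum_{d\in\mathcal V_a}\sum_i2^{-i-1}\Lambda\big(d,L_{r_i},r_i/(2p)\big),
 \qquad\bar\varphi=\mathbf 1\{\bar\Lambda\ge2/\eta\}.
\]
Since $E_0\bar\Lambda\le1$, the Type~I error is at most $\eta/2$.

Fix $s$ and $f\in\mathcal F_s$ with $\|f\|_2\ge C\tau(s,\mathcal A)$. Let $i=\lfloor L_s\rfloor$ and $r=r_i$, and choose $d\in\mathcal V_a$ with $\nu(s,a)\le d\le2\nu(s,a)$. Then $r\ge s$ and $L_r\le L_s\le L_r+1$. The identity $pa/(s^2L_s)=\int_0^1e^{tL_s}\,dt$, and the same identity for $r$, give $r^2L_r\le e\,s^2L_s$. Hence
\[
 r\,h_{L_r}(d)=r\sqrt{L_r}\sqrt{L_r\vee d}\le\sqrt{2e}\;n\tau(s,a)^2\le3n\tau(s,a)^2 .
\]
Moreover $s\mu_{d+1}\le\tau(s,a)^2$. By \eqref{trunc}, Lemma~\ref{lem:key} applies to $\Lambda(d,L_r,r/(2p))$ with sparsity $r$ and $K=(C^2-2)/6$. In that lemma $2p\lambda^2(e^{L_r}-1)=a/2$ and $q=1\wedge\frac12(r/p+a/r)$.

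We claim that $B=qrL_r$ satisfies $B\ge(a\vee L_r)/4$. If $q<1$, then $B=\frac12(r^2/p+a)L_r\ge\frac12(a\vee L_r)$, by $a\ge1$ and $\log(1+x)\ge x/(1+x)$. If $q=1$, then $B=rL_r\ge L_r$ and $r\le a$, so also $B\ge r\log(1+p/r)\ge\log(1+p)\ge a/4$.

Keeping only the term $(d,i)$ of $\bar\Lambda$, and using $i\le L_r$ and $1\le a$, we get
\[
 \log E_f\bar\Lambda^{-1}\le a+(i+1)+\frac a2-\Big(\frac K{12}-2\Big)B\le\Big(16-\frac K{12}\Big)B\le2\log\frac\eta2 .
\]
The last step uses $B\ge1/4$ and $K\ge192+96\log(2/\eta)$. By Markov's inequality, the Type~II error is at most $\eta/2$.
\end{proof}

\end{document}
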